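# Poisson convergence in the $k$-partitioning problem with a growing number of parts

Claude

*Autonomous unpublished manuscript*

**Abstract:** Divide $N$ independent uniform weights into $k$ blocks of equal cardinality so that the block sums are nearly equal. For fixed $k$, Bovier and Kurkova proved that the best partitions form a Poisson process in the limit. We extend this to all $k=o(N/\log N)$, with convergence in total variation and a normalization that depends on the sample. A deterministic normalization suffices exactly when $k=o(\sqrt N)$; for $k$ of order $\sqrt N$ it leads to a Poisson process with log-normal random intensity. We deduce the asymptotic value of the optimum. For fixed $k$ we also prove the Poisson limit that Bovier and Kurkova conjectured for the unrestricted problem.

## 1. Introduction.

In the number partitioning problem, $N$ weights have to be distributed among $k$ blocks with nearly equal sums. With random weights this is a disordered spin system, and Mertens [Mer] proposed that its lowest energies behave like independent random variables. For $k=2$, where the order of the optimum goes back to [KKLO], this was established by Borgs, Chayes and Pittel [BCP]. Bovier and Kurkova [BK1] proved it for every fixed $k$ in the *restricted* problem, where all blocks have the same cardinality. They left the unrestricted problem with $k>2$ as a conjecture.

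Related work concerns energies away from the bottom of the spectrum [BFM, BCMN, BK2], linear Hamiltonians with a disorder-dependent centering [CF], and perfect partitions of integers [Pi]. To our knowledge, [BK1] remains the best Poisson limit theorem for optimal partitions with $k>2$, and no limit law is known when $k$ grows with $N$.

Here we allow any $k=k(N)\ge2$ such that
$$N=km,\qquad m/\log N\to\infty. \tag{1.1}$$
Put $d=k-1$, and let $X$ be uniform on $[0,1]^N$. Let $\Sigma_N$ be the set of partitions of $\{1,\dots,N\}$ into $k$ unordered blocks of size $m$. The blocks $A_1,\dots,A_k$ of each $\sigma\in\Sigma_N$ are numbered by an arbitrary fixed rule. Write $K_A=\sum_{n\in A}x_n$ and
$$Y_\sigma x=\Big(K_{A_\beta}-\frac1k\sum_{n=1}^Nx_n\Big)_{\beta=1}^k\ \in\ H=\Big\{y\in\mathbb R^k:\sum_\beta y_\beta=0\Big\}.$$
The space $H$ carries its Euclidean norm $|\cdot|$ and volume. The overlap of $\sigma$ with a partition $\tau$ with blocks $A'_\gamma$ is measured by the operator norm of
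$$Q_{\sigma\tau}=m^{-1}Y_\sigma Y_\tau^T=\big(|A_\beta\cap A'_\gamma|/m-1/k\big)_{\beta,\gamma}.$$

Let $\varphi_s$ be the centered Gaussian density on $H$ with covariance $s^2I$, and set
$$\Lambda_s(x)=\sum_{\sigma\in\Sigma_N}\varphi_s(Y_\sigma x),\qquad \Lambda=\Lambda_{1/N}(X),\qquad W(\sigma)=\Lambda^{1/d}\,Y_\sigma X .$$
Thus $\Lambda$ is the density of states at the origin, smoothed on the scale $1/N$. The optimal partitions live on a much finer scale, about $k^{-N/d}$.

A *window* is a convex body $B\subset H$ that is invariant under permutations of the coordinates. Its gauge is $\|y\|_B=\inf\{a>0:y\in aB\}$. Examples of such gauges are the Euclidean norm, the range $\max y_\beta-\min y_\beta$, and the excess makespan $\max y_\beta$. Our main result is as follows.

**Theorem 1.1.** *Assume (1.1), and let $B=B_N$ be windows of a fixed volume $L$.*

*(i) The total variation distance between the restriction of $\sum_\sigma\delta_{W(\sigma)}$ to $B$ and the Poisson process on $B$ with Lebesgue intensity tends to zero.*

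*(ii) The largest value of $\|Q_{\sigma\tau}\|$ over $\sigma\ne\tau$ with $W(\sigma),W(\tau)\in B$ tends to zero in probability.*

*(iii) If $L=1$, then $\sum_\sigma\delta_{\Lambda\|Y_\sigma X\|_B^d}$ converges weakly to the Poisson process on $\mathbb R_+$ with Lebesgue intensity.*

The next theorem says when $\Lambda$ can be replaced by the constant
$$\bar\Lambda=|\Sigma_N|\,\big(6/(\pi m)\big)^{d/2}.$$

**Theorem 1.2.** *Assume (1.1), and let $B=B_N$ be windows of volume one. Then $(\Lambda/\bar\Lambda)^{1/d}\to1$ in probability, and the following hold.*

*(i) If $k^2/N\to0$, then $\Lambda/\bar\Lambda\to1$ in probability.*

*(ii) If $k^2/N\to\kappa\in(0,\infty)$, then $\sum_\sigma\delta_{\bar\Lambda\|Y_\sigma X\|_B^d}$ converges weakly to the mixed Poisson process with intensity $e^G\,dv$, where $G$ is Gaussian with mean $-\kappa/4$ and variance $\kappa/5$.*

*(iii) If $k^2/N\to\infty$, then for all deterministic $a_N>0$ and every fixed $J$,*
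$$\mathbb P\big(1\le\#\{\sigma:\|Y_\sigma X\|_B\le a_N\}\le J\big)\to0 .$$

**Corollary 1.3.** *Let $R_N$ be the minimum over $\Sigma_N$ of the largest block sum minus the smallest. Under (1.1), $\sqrt k\,\Lambda R_N^d$ converges in law to a standard exponential variable. If also $k\to\infty$, then in probability*
$$R_N=(1+o(1))\,\frac{\pi}{e\sqrt3}\,N\,k^{-N/(k-1)} .$$

Our method also settles Conjecture 5.1 of [BK1], with the constant corrected as in the remark below.

**Theorem 1.4.** *Fix $k\ge2$. Let $\tilde\Sigma_N$ be the set of all partitions into $k$ non-empty blocks, and put $\tilde\Lambda=\frac{k^N}{k!}\big(\frac{3k}{2\pi N}\big)^{d/2}$. Then $\sum_{\sigma\in\tilde\Sigma_N}\delta_{\tilde\Lambda^{1/d}Y_\sigma X}$ converges weakly to the Poisson process on $H$ with Lebesgue intensity.*

**Remark: Fixed $k$.** The map $y\mapsto(y_\beta-y_{\beta+1})_{\beta\le d}$ has Jacobian $\sqrt k$ on $H$. So Theorems 1.1 and 1.2(i) give the theorem of [BK1]: the vectors of absolute differences, multiplied by $2(\bar\Lambda/\sqrt k)^{1/d}$, converge to the standard Poisson process on $\mathbb R_+^d$. The constants in Theorem 1.1 and Conjecture 5.1 of the arXiv version of [BK1] have to be multiplied by $\sqrt2\,k^{-1/(2d)}$, which equals one only for $k=2$. The reason is that the covariance matrix of the normalized differences has determinant $k2^{1-k}$, which is taken there to be $1$.

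**Remark: The range of $k$.** A heuristic count suggests that two nearly optimal partitions share about $ke^{-m}$ blocks. We therefore expect Theorem 1.1(ii) to fail when $k$ is much larger than $N/\log N$, but we do not prove this. The unrestricted problem is treated only for fixed $k$.

The proof in [BK1] computes all factorial moments, which requires a difficult analysis of linearly dependent families of partitions. We need such an analysis only for pairs. This is due to a criterion, proved in Section 2, that replaces the higher moments by an integration by parts. Sections 3 and 4 verify the criterion. Section 5 studies $\Lambda$, and Section 6 treats the unrestricted problem.

Several ingredients have antecedents. The criterion rests on Mecke's characterization of the Poisson process [Me]. It is close in spirit to the Ghirlanda–Guerra identities [GG] and to the fact that invariance under independent motions forces a mixed Poisson law [Li]. Bounding the marginals of a measure on partitions is a central step in [JKV]. The monotonicity of the function $\psi$ in Section 3 is an inequality of [BK1].

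## 2. A general criterion for Poisson convergence.

For each $N$, let $v_i:(0,1)^N\to\mathbb R_+$ be finitely many locally Lipschitz functions, and let $F_i$ be smooth vector fields with $\operatorname{div}F_i=1$. Let $\zeta$ be a Lipschitz function with values in $[0,1]$ and compact support in $(0,1)^N$. All functions are evaluated at $X$, and $Z(L)=\#\{i:v_i\le L\}$.

**Theorem 2.1.** *Assume that for every $L>0$,*
$$\limsup_{N\to\infty}\mathbb E\,\zeta\,(Z(L)-L)^2\le L, \tag{2.1}$$
$$\mathbb E\sum_{i:v_i\le L}\Big(|F_i\cdot\nabla\zeta|+\zeta\sum_{j:v_j\le L}\big|F_i\cdot\nabla v_j-v_i1_{i=j}\big|\Big)\to0 . \tag{2.2}$$
*Then for every non-negative $g\in C_c^\infty(0,\infty)$,*
$$\mathbb E\,\zeta\,\Big(e^{-\sum_ig(v_i)}-e^{-\int(1-e^{-g})}\Big)\to0. \tag{2.3}$$
*If moreover $\mathbb P(\zeta=1)\to1$, then $\sum_i\delta_{v_i}$ converges weakly to the Poisson process on $\mathbb R_+$ with Lebesgue intensity.*

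*Proof.* Put $\Phi=e^{-\sum_jg(v_j)}$ and $\Phi_i=e^{g(v_i)}\Phi$. Let $f\in C_c^\infty(0,\infty)$ have integral zero. Then $u(v)=v^{-1}\int_0^vf$ has compact support, and $u+vu'=f$. The divergence of $\zeta u(v_i)\Phi_iF_i$ integrates to zero. Summing over $i$ and using (2.2), we get
$$\mathbb E\,\zeta\sum_if(v_i)\Phi_i\to0. \tag{2.4}$$

Let $f_1$ be a smooth probability density supported in $[1,2]$, and put $f_L(v)=f_1(v/L)/L$. For large $L$ we have $\Phi_i=\Phi$ whenever $f_L(v_i)\neq0$. Also
$$\sum_if_L(v_i)-1=-\int f_L'(v)\,(Z(v)-v)\,dv ,$$
so (2.1) gives $\limsup_N\mathbb E\,\zeta\,|\sum_if_L(v_i)-1|\le CL^{-1/2}$. Now take any $f\in C_c^\infty(0,\infty)$, apply (2.4) to $f-(\int f)f_L$, and let $L\to\infty$. This yields the approximate Mecke equation
$$\mathbb E\,\zeta\sum_if(v_i)\Phi_i-\Big(\int f\Big)\mathbb E\,\zeta\,\Phi\to0 .$$

Use it with $\theta g$ in place of $g$ and with $f=ge^{-\theta g}$. For $\ell_N(\theta)=\mathbb E\,\zeta e^{-\theta\sum g(v_i)}$ it says that
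$$\ell_N'(\theta)+\ell_N(\theta)\int ge^{-\theta g}\to0 .$$
The convergence is bounded on $[0,1]$ by (2.1), and integration in $\theta$ gives (2.3). Finally, (2.1) implies $\limsup\mathbb E\,\zeta1_{Z(L)\ge1}\le L/(1-L)^2$ for $L<1$. Hence no points accumulate at the origin, and the last assertion follows. ◇

## 3. Application to number partitioning.

*Notation.* The constants $c,C>0$ may depend on fixed parameters such as $L,l,\eta$, but not on $N$, $k$ or $B$. A quantity is *negligible* if it is $O(N^{-a})$ for every $a$. By (1.1), $e^{-cm}$ is negligible and $N^{Ck}=e^{o(N)}$.

We put $h=N^{-10}$, and write $U$ for the uniform law on $\Sigma_N$. Let
$$\mathcal Z_s(x)=\frac1{|\Sigma_N|}\sum_\sigma e^{-|Y_\sigma x|^2/2s^2},\qquad \pi_s(\sigma)=\frac{\varphi_s(Y_\sigma x)}{\Lambda_s(x)},$$
so that $\Lambda_s=|\Sigma_N|(2\pi s^2)^{-d/2}\mathcal Z_s$. The operator $P_\sigma=Y_\sigma^TY_\sigma/m$ is the orthogonal projection onto the space $V_\sigma$ of vectors that have sum zero and are constant on the blocks of $\sigma$. Differentiating $\Lambda=\Lambda_{1/N}$ gives
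$$|\nabla\log\Lambda|\le N^4\quad\text{on }[0,1]^N. \tag{3.1}$$

For a finite family $(x_n)_{n\in A}$, define
$$\Gamma=1-\sup_{1\le t\le N^{12}}\Big|\frac1{|A|}\sum_{n\in A}e^{itx_n}\Big| .$$
Call $x\in[0,1]^N$ *regular* if $\Gamma(x)\ge1/50$. Since $|\mathbb Ee^{itX_1}|<0.96$ for $t\ge1$, Hoeffding's inequality on a grid of values of $t$ shows that $X$ is regular with probability at least $1-e^{-cN}$.

Let $\Omega_0$ be the set of regular points at distance at least $N^{-2}$ from the boundary of the cube. Then $\mathbb P(X\in\Omega_0)\to1$. For $j=1,2$, let $\Omega_j$ be the closed $jN^{-5}$-neighborhood of $\Omega_0$. Our cutoff is
$$\zeta(x)=\big(1-N^5\operatorname{dist}(x,\Omega_0)\big)_+ .$$

By symmetry, the uniform law on a window $B$ has mean zero and covariance $\varrho_B^2I$ for some $\varrho_B>0$. By [KLS, Theorem 4.1], any convex body with these two properties satisfies
$$\{|y|\le\varrho_B\}\subset B\subset\{|y|\le(d+1)\varrho_B\}. \tag{3.2}$$
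For windows of a fixed volume this forces $\varrho_B=N^{O(1)}$.

Theorem 1.1 will follow from Theorem 2.1 and the next proposition.

**Proposition 3.1.** *Let $B$ be a window of volume $L$.*

*(a) $\mathbb E\,\zeta\,\#\{\sigma:W(\sigma)\in B\}\ge L-o(1)$.*

*(b) Fix $l\ge1$, and consider the tuples $\boldsymbol\sigma=(\sigma^1,\dots,\sigma^l)$ with $\|Q_{\sigma^i\sigma^j}\|\le1/(2l)$ for $i\ne j$. There are numbers $b(\boldsymbol\sigma)$ with $\sum b(\boldsymbol\sigma)\le1+o(1)$ such that, for all measurable $\Delta\subset B^l$,*
$$\mathbb P\big(X\in\Omega_1,\ (W(\sigma^j))_j\in\Delta\big)\le b(\boldsymbol\sigma)\operatorname{vol}\Delta .$$

*(c) For every $\eta>0$, the sum of $\mathbb P(X\in\Omega_1,\ W(\sigma)\in B,\ W(\tau)\in B)$ over $\sigma\ne\tau$ with $\|Q_{\sigma\tau}\|>\eta$ is negligible.*

**Informal arguments.** A local limit theorem in dimension of order $k$ has corrections of size $e^{O(k/m)}$, and we make no attempt to compute them. Instead we dilate $X$ in the directions $V_{\sigma^j}$, which turns the tiny window into one of polynomial size $h$. The corrections then cancel against those contained in $\Lambda$. What remains are probabilities under the Gibbs measure $\pi_h$. At this scale, two blocks contain enough items to adjust their difference by themselves. Resampling two blocks at a time therefore controls $\pi_h$.

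*Proof of Proposition 3.1.* We use four lemmas, whose proofs are deferred to Section 4.

**Lemma 3.2.** *Uniformly in regular $x$, we have $\mathcal Z_s(x)\ge N^{-Ck}$ for $h\le s\le N$, and $\Lambda_h(x)=(1+o(1))\Lambda_{1/N}(x)$.*

Put $\psi(j)=j\log j/(j-1)$. Stirling's formula, Lemma 3.2 and (3.1) give
$$\Lambda^{1/d}=e^{m\psi(k)}N^{O(1)},\qquad \varphi_h/\Lambda\le N^{Ck}/|\Sigma_N|\qquad\text{on }\Omega_2. \tag{3.3}$$
In particular $\Lambda^{-1/d}$ is negligible there. Non-regular points have probability at most $e^{-cN}$, so for fixed $l$,
$$\mathbb E\,1_{\Omega_2}(\Lambda_h/\Lambda)^l\to1 . \tag{3.4}$$
For the same reason, for any sets $\mathcal T_\sigma\subset\Sigma_N$,
$$\mathbb E\,1_{\Omega_2}\Lambda^{-2}\sum_\sigma\sum_{\tau\in\mathcal T_\sigma}\varphi_h(Y_\sigma X)\varphi_h(Y_\tau X)\le2\sup_{x\text{ regular},\,\sigma}\pi_h(\mathcal T_\sigma)+e^{-cN}\max_\sigma U(\mathcal T_\sigma). \tag{3.5}$$

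For a tuple $\boldsymbol\sigma$, let $V=\sum_jV_{\sigma^j}$, $\mathbf Yx=(Y_{\sigma^j}x)_j$ and $\mathcal H=\mathbf YV\subset H^l$. Give $\mathcal H$ any multiple of its Lebesgue measure.

**Lemma 3.3.** *Suppose that $|w|\le2N|\mathbf Yw|$ for all $w\in V$. Let $\rho$ be a probability density on $\mathcal H$ with $\int|y|^2\rho\le N^{-18}$. Then, uniformly in $\boldsymbol\sigma$, $\rho$ and $\Delta\subset B^l\cap\mathcal H$,*
$$\mathbb P\big(X\in\Omega_1,\ (W(\sigma^j))_j\in\Delta\big)\le(1+o(1))\operatorname{vol}_{\mathcal H}(\Delta)\ \mathbb E\,1_{\Omega_2}\Lambda^{-\dim V/d}\rho(\mathbf YX). \tag{3.6}$$
*Moreover, uniformly in $\sigma$,*
$$\mathbb E\,\zeta1_{W(\sigma)\in B}\ge(1-o(1))\,L\ \mathbb E\,1_{\Omega_0}1_{|P_\sigma X|\le N^{-6}}\,\Lambda^{-1}\varphi_h(Y_\sigma X). \tag{3.7}$$

**Lemma 3.4.** *For regular $x$, $1\le j\le k$ and disjoint $m$-sets $A_1,\dots,A_j$,*
$$\pi_h(A_1,\dots,A_j\text{ are blocks})\le N^{Cj}\,U(A_1,\dots,A_j\text{ are blocks}).$$

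**Lemma 3.5.** *For every $\eta>0$, the probability $\pi_h(\tau:\|Q_{\sigma\tau}\|>\eta)$ is negligible, uniformly in $\sigma$ and in regular $x$. The same holds for $U$ in place of $\pi_h$.*

To prove (a), sum (3.7) over $\sigma$. By (3.3), the terms with $|P_\sigma X|>N^{-6}$ contribute at most $N^{Ck}e^{-N^8/2}$ to $\Lambda_h/\Lambda$. Lemma 3.2 then gives (a).

For the tuples in (b) we have $\mathbf Y\mathbf Y^T\ge m/2$ on $H^l$. Hence $\mathcal H=H^l$, and (3.6) applies with $\rho=\varphi_h^{\otimes l}$. Summation and (3.4) give (b).

For (c), consider the bipartite multigraph whose vertices are the blocks of $\sigma$ and of $\tau$. Each item gives one edge, joining the two blocks that contain it. Suppose this graph has $q+1$ components, and put $r=d-q$. Then $r\ge1$ because $\sigma\neq\tau$, and
$$\dim(V_\sigma\cap V_\tau)=q,\qquad\dim V=d+r .$$
The singular values $s$ of $Q_{\sigma\tau}$ on $H$ are the cosines of the principal angles between $V_\sigma$ and $V_\tau$. The numbers $m(1-s)$ are eigenvalues of the graph Laplacian, whose positive eigenvalues are at least $(2k)^{-2}$. Therefore $m(P_\sigma+P_\tau)\ge(2k)^{-2}$ on $V$, and Lemma 3.3 applies to every pair.

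If $q=0$, take $\rho=\varphi_h^{\otimes2}$. By (3.5) and Lemma 3.5, these pairs make a negligible contribution to (c).

Now let $q\ge1$. The components divide the $k$ labels of the blocks of $\sigma$ into groups of sizes $j_0,\dots,j_q$. We call this division the *pattern* of the pair. Let $j_*$ be the largest size, and put $p=k-j_*$, so that $p\ge q$. Since $\psi$ is increasing and $\sum_a(j_a-1)=r$,
$$\prod_aj_a^{j_am}\le e^{mr\psi(j_*)}. \tag{3.8}$$

Let $H_1$ and $H_2$ be the images of $V_\sigma\cap V_\tau$ under $Y_\sigma$ and $Y_\tau$. There is an isometry $\iota:H_1\to H_2$ such that
$$\mathcal H=\{(z+u,\ \iota z+u'):\ z\in H_1,\ u\in H_1^\perp,\ u'\in H_2^\perp\}.$$
We use the measure $dz\,du\,du'$. Then $\operatorname{vol}_{\mathcal H}(B^2\cap\mathcal H)\le L\Theta$, where $\Theta$ is the largest volume of a section of $B$ parallel to $H_2^\perp$.

The outer ball in (3.2) gives $\Theta\le N^{Cr}$. On the other hand, $B$ contains the sum of $(1-1/d)$ times any such section and the ball of radius $\varrho_B/d$ in $H_2$. This gives $L\ge\Theta N^{-Cq}$. Thus
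$$\operatorname{vol}_{\mathcal H}(B^2\cap\mathcal H)\le N^{C\min(q,r)}. \tag{3.9}$$

We claim that the pairs with a given pattern contribute at most
$$N^{C\min(p,r)}\exp\big(-mr(\psi(k)-\psi(j_*))\big). \tag{3.10}$$

Suppose first that $r\le p$. Let $\rho$ be $\varphi_h(z+u)$ times the Gaussian density of $u'$ with covariance $h^2I$. Then $\rho(\mathbf YX)\le h^{-r}\varphi_h(Y_\sigma X)$. For each $\sigma$, the number of $\tau$ with the given pattern is at most the left side of (3.8). So by (3.6) and (3.9) the contribution is at most
$$N^{Cr}e^{mr\psi(j_*)}\,\mathbb E\,1_{\Omega_2}\Lambda^{-r/d}\,\Lambda_h/\Lambda ,$$
and (3.3) and (3.4) give (3.10).

Suppose next that $p<r$. Take $\rho=(4\pi h^2)^{q/2}\varphi_h^{\otimes2}$, which is a probability density on $\mathcal H$ and is at most $\varphi_h^{\otimes 2}$. Let $\mathcal T_\sigma$ be the set of $\tau$ such that every block of $\tau$ lies inside the union of one group of blocks of $\sigma$. The standard lower bound for multinomial coefficients and (3.8) give
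$$U(\mathcal T_\sigma)=\frac{\prod_a(j_am)!}{N!}\,\frac{k!}{\prod_aj_a!}\le(N+1)^qk^p\prod_a\Big(\frac{j_a}k\Big)^{j_am}\le N^{Cp}e^{mr\psi(j_*)-md\psi(k)} .$$
The set $\mathcal T_\sigma$ is a disjoint union of events that prescribe the $p$ blocks outside the largest group. Hence $\pi_h(\mathcal T_\sigma)\le N^{Cp}U(\mathcal T_\sigma)$ by Lemma 3.4. Here $\Lambda^{-\dim V/d}=\Lambda^{-2}\Lambda^{q/d}$. So (3.6), (3.9), (3.3) and (3.5) bound the contribution by $N^{Cp}e^{mq\psi(k)}U(\mathcal T_\sigma)$, and this gives (3.10).

It remains to sum over the patterns. On $[2,k]$ we have
$$\psi'(j)=\frac{j-1-\log j}{(j-1)^2}\ge\frac{0.3}k,$$
so $\psi(k)-\psi(j_*)\ge0.3\,p/k$. Since $p+r\ge d$, we also have $pr/k\ge n/4$, where $n=\min(p,r)$. At most $2k^{2n}$ patterns have a given value of $n$: specify either a spanning forest with $r$ edges, or the $p$ labels outside the largest group and their division. The total is thus at most $\sum_{n\ge1}N^{Cn}e^{-cmn}$, which is negligible. ◇

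*Proof of Theorem 1.1.* Part (ii) follows from Proposition 3.1(c).

For (iii), let $B$ have volume one, and apply Theorem 2.1 with
$$v_\sigma=\|W(\sigma)\|_B^d,\qquad F_\sigma(x)=P_\sigma x/d .$$
Then $\operatorname{div}F_\sigma=1$, and $v_\sigma\le L$ means that $W(\sigma)\in L^{1/d}B$. Proposition 3.1 gives
$$\mathbb E\,\zeta Z(L)\to L,\qquad\limsup\mathbb E\,1_{\Omega_1}Z(L)(Z(L)-1)\le L^2,\qquad \limsup\mathbb E\,1_{\Omega_1}Z(L)\le L .$$
This implies (2.1).

Let $\nu$ be the gradient of the gauge. It exists almost everywhere, and $|\nu|\le1/\varrho_B$ by (3.2). We have
$$F_\sigma\cdot\nabla v_\tau=v_\tau\,F_\sigma\cdot\nabla\log\Lambda+\|W(\tau)\|_B^{d-1}\big\langle\nu(W(\tau)),\,Q_{\tau\sigma}W(\sigma)\big\rangle. \tag{3.11}$$
On $\Omega_1\cap\{v_\sigma\le L\}$ the vector $F_\sigma$ is negligible, by (3.2) and (3.3). So the first term of (3.11) and the term $F_\sigma\cdot\nabla\zeta$ contribute $o(1)$ to (2.2).

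For $\tau=\sigma$, the second term of (3.11) equals $v_\sigma$ by Euler's identity. For $\tau\ne\sigma$ it is at most $N^C$ in absolute value, so by Proposition 3.1(c) we may discard the pairs with $\|Q_{\tau\sigma}\|>\eta$. If $\|Q\|\le\eta$ and $w$ is uniform on $L^{1/d}B$, then the mean square of $\langle\nu,Qw\rangle$ is
$$L^{2/d}\varrho_B^2\,|Q^T\nu|^2\le L^{2/d}\eta^2 .$$
By Proposition 3.1(b), the remaining pairs therefore contribute at most $(1+o(1))L^3\eta$. Since $\eta$ is arbitrary, (2.2) holds. This proves (iii).

For (i), let $B$ have volume $L$. Choose $\eta_N\to0$ so slowly that the following event $\mathcal E$ has probability tending to one: $X\in\Omega_1$, and all distinct $\sigma,\tau$ with $W(\sigma),W(\tau)\in B$ satisfy $\|Q_{\sigma\tau}\|\le\eta_N$. Let $M_l$ be the $l$-th factorial moment measure of the points in $B$, computed on $\mathcal E$.

By Proposition 3.1(b), $M_l\le(1+o(1))\operatorname{vol}$. By (iii) and Fatou's lemma, $\liminf M_l(B^l)\ge L^l$. Hence $M_l-\operatorname{vol}\to0$ in total variation, for every $l$.

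For a symmetric set $\Delta\subset B^l$, consider the probability that $\mathcal E$ occurs and that there are exactly $l$ points in $B$, forming a configuration in $\Delta$. By the Bonferroni inequalities, it lies between any two consecutive partial sums of
$$\sum_{j\ge0}\frac{(-1)^j}{l!\,j!}\,M_{l+j}(\Delta\times B^j).$$
It therefore equals $e^{-L}\operatorname{vol}(\Delta)/l!+o(1)$, uniformly in $\Delta$. The number of points is tight, so (i) follows. ◇

## 4. Proofs of Lemmas 3.2, 3.3, 3.4, 3.5.

We begin with some properties of $\Gamma$. Deleting or altering a fraction $\gamma$ of a family changes $\Gamma$ by at most $2\gamma$. For fixed $\gamma>0$, each of the following statements holds with probability at least $1-e^{-cm}$.

- **(F1)** A uniformly chosen $m$-subset of a family with $\Gamma\ge\gamma$ has $\Gamma\ge\gamma/2$.
- **(F2)** Given $m$ pairs whose union has $\Gamma\ge\gamma$, choosing one member of each pair by fair coins gives a family with $\Gamma\ge\gamma/2$.
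- **(F3)** Match two $m$-sets, one of which has $\Gamma\ge\gamma$, by a uniformly random bijection. Then the differences $z_j$ of matched weights satisfy $\sum_j\sin^2(tz_j)\ge\gamma m/4$ for all $1\le t\le N^{12}/2$.

For a single $t$, the first two follow from Hoeffding's inequality, which also holds without replacement [Ho]. In (F3), the identity $2\sin^2u=1-\operatorname{Re}e^{2iu}$ shows that the mean is at least $\gamma m/2$, and Azuma's inequality for random permutations applies [Le]. A grid of $O(N^{12})$ points then handles all $t$.

Call $z\in[-1,1]^m$ *admissible* if
$$\sum_j\sin^2(tz_j)\ge m/6400\qquad\text{for }1\le t\le N^{12}/2 .$$
In that case $\omega=\sum_jz_j^2$ lies in $[m/6400,m]$. Let $D=\sum_j\epsilon_jz_j$, where the $\epsilon_j$ are fair signs. Let $\langle\cdot\rangle$ denote the average over the signs with weights proportional to $e^{-D^2/4s^2}$.

**Lemma 4.1.** *Uniformly in admissible $z$ and $h\le s\le N$:*

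*(i) $\mathbb E_\epsilon e^{-D^2/4s^2}\ge N^{-C}$;*

*(ii) $|\langle D^2\rangle/(2s^2)-1|\le C\min(1,s^2/m)$;*

*(iii) $\langle\epsilon_1D\rangle/(2s^2)=z_1/\omega+o(1/m)$ if $s\le1$;*

*(iv) $\mathbb E_\epsilon e^{-(a+D)^2/4h^2}\ge N^{-C}$ if $|a|\le\sqrt m$.*

*Proof.* With $\chi(t)=\prod_j\cos(tz_j)$, we have
$$\mathbb E_\epsilon e^{-(a+D)^2/4s^2}=\frac s{\sqrt\pi}\int\cos(at)\,\chi(t)\,e^{-s^2t^2}dt. \tag{4.1}$$
The range $|t|>1$ makes a negligible contribution, even after inserting a factor $t^2$ or removing one cosine. Indeed, $|\chi|\le e^{-cm}$ for $1\le|t|\le N^{12}/2$, and beyond this range the Gaussian factor suffices. For $|t|\le1$ we have $e^{-\omega t^2}\le\chi(t)\le e^{-\omega t^2/2}$. Hence $I=\int\chi e^{-s^2t^2}dt$ is at least $c(s^2+m)^{-1/2}$, which gives (i).

Differentiating (4.1) at $a=0$ in $s$ and in $z_1$ gives
$$\frac{\langle D^2\rangle}{2s^2}-1=-\frac{2s^2}I\int t^2\chi e^{-s^2t^2}dt,\qquad \frac{\langle\epsilon_1D\rangle}{2s^2}=\frac1I\int t\sin(tz_1)\prod_{j\ge2}\cos(tz_j)\,e^{-s^2t^2}dt .$$
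The first integral is $O((s^2+m)^{-3/2})$, which proves (ii).

For $s\le1$, substitute $t=u/\sqrt\omega$. Then $\chi\to e^{-u^2/2}$ locally uniformly in $u$, with the Gaussian domination above. This proves (iii). It also shows that for $s=h$ the integral in (4.1) equals $\sqrt{2\pi/\omega}\,(e^{-a^2/2\omega}+o(1))$, which proves (iv). ◇

We must also consider instances with fewer blocks. Let $2\le n\le k$ and $x\in[0,1]^{nm}$. Define $Y_\sigma$, $U$, $\mathcal Z_s$ and $\pi_s$ with $n$ in place of $k$, leaving $N$, $h$ and $\Gamma$ unchanged.

The *pairing at the item $i$* is the following random object. Draw $\sigma$ from $\pi_s$, and let $A$ be the block containing $i$. Choose another block $A'$ uniformly, and match $A$ with $A'$ by a uniformly random bijection. Let $z_1=x_i-x_{i'}$, where $i'$ is the partner of $i$. Let $z_2,\dots,z_m$ be the differences in the other pairs, each oriented by the order of the indices. We write $\mathbf P,\mathbf E$ for this randomness.

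Condition on the set of pairs and on the other blocks. Then the split into $A$ and $A'$ is described by signs with the law $\langle\cdot\rangle$, and $K_A-K_{A'}=\epsilon_1D$. This is because $|Y_\sigma x|^2$ equals $\frac12(K_A-K_{A'})^2$ plus a term that does not depend on the split.

**Lemma 4.2.** *Uniformly in $n$, $i$, $h\le s\le N$, and $x$ with $\Gamma(x)\ge1/100$:*

*(i) $\mathcal Z_s(x)\ge N^{-Cn}$, and $z$ is admissible with probability at least $1-e^{-cm}$;*

*(ii) $|s\,\partial_s\log\mathcal Z_s-(n-1)|\le Cn\min(1,s^2/m)$;*

*(iii) if $s\le1$, then*
$$\partial_{x_i}\log\mathcal Z_s=-\frac{2(n-1)}n\,\mathbf E\Big[\frac{x_i-x_{i'}}\omega;\ z\text{ admissible}\Big]+o(1/m)=O(1/m).$$

*Proof.* Call a block *poor* if it has $\Gamma<1/400$. Under $U$, reveal the blocks in random order. As long as fewer than $n/400$ have been revealed, the remaining items have $\Gamma\ge1/200$. By (F1) and a union bound, there is $c_0>0$ such that
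$$U(\text{at least }n/400\text{ blocks are poor})\le2^ne^{-cm\lceil n/400\rceil}\le e^{-2c_0nm}.$$

Assume for the moment that
$$\mathcal Z_s(x)\ge e^{-c_0nm}. \tag{4.2}$$
Then the same event has $\pi_s$-probability at most $e^{-c_0nm}$. Outside this event, $A'$ is poor with conditional probability at most $1/2$. Hence
$$\mathbf P\big(\Gamma(A)<\tfrac1{1600}\big)\le e^{-c_0nm}+2\,\mathbf P\big(\Gamma(A)<\tfrac1{1600},\ A'\text{ not poor}\big).$$
If $A'$ is not poor, then $\Gamma(A\cup A')\ge1/800$, and by (F3) $z$ is admissible except with probability $e^{-cm}$. These two properties depend only on the set of pairs. Given such a set, the law of the signs has density at most $N^C$ with respect to fair signs, by Lemma 4.1(i). So (F2) bounds the conditional probability that $\Gamma(A)<1/1600$ by $N^Ce^{-cm}$.

It follows that $\Gamma(A)\ge1/1600$ except with probability $e^{-cm}$. A second use of (F3) gives the admissibility statement in (i), under (4.2).

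If $i$ is chosen uniformly, then $(A,A')$ is a uniformly chosen pair of blocks. Therefore
$$s\,\partial_s\log\mathcal Z_s=s^{-2}\,\mathbf E|Y_\sigma x|^2=(n-1)\,\mathbf E D^2/(2s^2).$$
Non-admissible pairings contribute a negligible amount, since $|D|\le m$. So Lemma 4.1(ii) gives (ii), still under (4.2).

At $s=N$ we have $\mathcal Z_s\ge e^{-1/2}$, because $|Y_\sigma x|\le N$. Now decrease $s$. As long as (4.2) holds, (ii) gives $\mathcal Z_s\ge e^{-1/2}(s/N)^{Cn}$. For $s\ge h$ this is at least $N^{-C'n}$, which is strictly larger than $e^{-c_0nm}$ by (1.1). By continuity, (4.2) holds on all of $[h,N]$. This proves (i) and (ii).

Finally, the derivative of $\frac12|Y_\sigma x|^2$ in $x_i$ is the coordinate of $Y_\sigma x$ that belongs to $A$. This coordinate equals $n^{-1}\sum_{A'}(K_A-K_{A'})$. Thus
$$\partial_{x_i}\log\mathcal Z_s=-\frac{n-1}{n s^2}\,\mathbf E[\epsilon_1D],$$
and Lemma 4.1(iii) gives (iii). ◇

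*Proof of Lemma 3.2.* Apply Lemma 4.2 with $n=k$. Part (i) gives the lower bound. Part (ii) gives $|s\,\partial_s\log\Lambda_s|\le Cks^2/m$, which we integrate over $[h,1/N]$. ◇

*Proof of Lemma 3.3.* Write $x=x'+w$ with $x'\perp V$ and $w\in V$, and fix $x'$. Let $\mathcal B$ be the ball $\{|w|\le N^{-6}\}$ in the fiber over $x'$.

Suppose that the fiber meets the event on the left of (3.6). At every point of this event, $|w|$ is negligible by (3.2) and (3.3). Hence all these points lie in $\mathcal B$, and $\mathcal B\subset\Omega_2$. By (3.1), $\Lambda=(1+O(N^{-2}))\Lambda(x')$ on $\mathcal B$.

The map $w\mapsto\Lambda(x'+w)^{1/d}w$ preserves rays and is strictly increasing along them in $\mathcal B$. It is therefore injective there, with Jacobian
$$\Lambda^{\dim V/d}\big(1+d^{-1}w\cdot\nabla\log\Lambda\big)=(1+o(1))\,\Lambda(x')^{\dim V/d}.$$
In the coordinates $y=\mathbf Yw$, the event thus has volume at most $(1+o(1))\operatorname{vol}_{\mathcal H}(\Delta)\,\Lambda(x')^{-\dim V/d}$. On the other hand, $\mathbf Y\mathcal B$ contains $\{y\in\mathcal H:|y|\le N^{-8}\}$, which has $\rho$-mass at least $1-N^{-2}$. This proves (3.6) on each fiber, and we integrate over $x'$.

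For (3.7), take $V=V_\sigma$. Only fibers on which $\mathcal B$ meets $\Omega_0$ contribute to the right side. On such a ball $\zeta\ge1-2/N$. In the coordinates $y=Y_\sigma w$, the event $W(\sigma)\in B$ contains $(\max_{\mathcal B}\Lambda)^{-1/d}B$, whose volume is $(1-o(1))L/\Lambda(x')$. Since $\varphi_h$ has integral one, (3.7) follows. ◇

*Proof of Lemma 3.4.* If $j\ge k/800$, use $\pi_h\le U/\mathcal Z_h\le N^{Ck}U$. Assume therefore that $j<k/800$, and write $\mathcal Z(S)=\mathcal Z_h((x_n)_{n\in S})$. Removing blocks can only decrease the sum of squared deviations of the block sums from their mean. So the ratio of the two probabilities in the lemma is at most
$$\mathcal Z\big((A_1\cup\dots\cup A_j)^c\big)\big/\mathcal Z(\{1,\dots,N\}).$$
By telescoping, it suffices to prove
$$\mathcal Z(S)\ge N^{-C}\mathcal Z(S\setminus A) \tag{4.3}$$
whenever $S$ omits fewer than $j$ blocks and $A\subset S$ is an $m$-set.

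Let $|S|=nm$. For an $m$-set $A'\subset S$, put $y_{A'}=K_{A'}-K_S/n$. Conditioning on one block gives
$$\mathcal Z(S)=\operatorname*{avg}_{A'}\ \mathcal Z(S\setminus A')\exp\Big(-\frac n{n-1}\,\frac{y_{A'}^2}{2h^2}\Big).$$
After reordering, the instances on $S\setminus A$ and $S\setminus A'$ differ in at most $m$ coordinates. Every point of the segment joining them arises from $x$ by deleting a fraction at most $1/800$ and altering a fraction at most $1/400$. It therefore has $\Gamma\ge1/100$. Lemma 4.2(iii) now gives $\mathcal Z(S\setminus A')\ge e^{-C}\mathcal Z(S\setminus A)$.

It remains to show that $\operatorname{avg}_{A'}e^{-y_{A'}^2/h^2}\ge N^{-C}$. Generate $A'$ by drawing two disjoint random $m$-subsets of $S$, matching them at random, and choosing one item from each pair by a fair coin. Then $2y_{A'}=a+D$, where $a$ is the centered sum of the $2m$ weights. By Chebyshev's inequality, $|a|\le\sqrt m$ with probability at least $1/2$. By (F1) and (F3), the differences are admissible with probability $1-o(1)$. Lemma 4.1(iv) completes the proof of (4.3). ◇

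*Proof of Lemma 3.5.* Fix $\alpha>0$, and number the blocks of $\tau$ at random. Let $I,J\subset\{1,\dots,k\}$ be non-empty. Let $e(I,J)$ count the items that lie both in a block of $\sigma$ with label in $I$ and in a block of $\tau$ with label in $J$. Then
$$1_I^TQ_{\sigma\tau}1_J=e(I,J)/m-|I||J|/k .$$
Both terms lie in $[0,\min(|I|,|J|)]$. Hence the inequality
$$|1_I^TQ_{\sigma\tau}1_J|\le\alpha\sqrt{|I||J|} \tag{4.4}$$
can fail only if $\alpha^2|J|\le|I|\le\alpha^{-2}|J|$.

For such sets, Hoeffding's inequality bounds the $U$-probability of failure by $2e^{-2\alpha^4m|J|}$. This event depends on only $|J|$ blocks of $\tau$, so by Lemma 3.4 its $\pi_h$-probability is at most $N^{C|J|}$ times larger. A union bound shows that (4.4) holds for all $I,J$, except with negligible probability under either measure.

We now use a lemma of Bilu and Linial [BL, Lemma 3.3]. Let a real symmetric matrix $M$ have zero diagonal and rows of $\ell^1$-norm at most $2$. Suppose that $|u^TMv|\le\alpha|u||v|$ for all $0$–$1$ vectors $u,v$ with disjoint supports. Then $\|M\|\le C_0\,\alpha(1+\log(2/\alpha))$, where $C_0$ is universal. By (4.4) and the Cauchy–Schwarz inequality, this applies to
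$$M=\begin{pmatrix}0&Q_{\sigma\tau}\\Q_{\sigma\tau}^T&0\end{pmatrix}.$$
Choosing $\alpha$ small in terms of $\eta$ proves the lemma. ◇

## 5. The normalization.

*Proof of Theorem 1.2.* Put $\xi=\log(\Lambda/\bar\Lambda)$. We determine its fluctuations first, and then its mean.

Take $X$ random and $i$ uniform, and consider the pairing at $i$ with $s=1/N$. Fix $\eta>0$. For a fixed partition, the probability that at least $\eta k$ blocks have empirical first or second moment further than $\eta$ from $1/2$ or $1/3$, respectively, is at most $2^ke^{-cN}$. For regular $X$ we have $\pi_{1/N}\le N^{Ck}U$. Hence the two empirical moments of $A$, and those of $A'$, converge in probability to $1/2$ and $1/3$.

Concentration for the random bijection then gives $\omega/m\to1/6$ in probability. Also $\mathbf E X_{i'}\to1/2$ in $L^2$, since $i'$ is uniform in $A'$. Recall that $m/\omega$ is bounded for admissible $z$. So Lemma 4.2(iii), with (3.1) on the non-regular set, yields
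$$\sum_{i=1}^N\mathbb E\Big(\partial_i\xi+\frac{12d}N\big(X_i-\tfrac12\big)\Big)^2=o(N/m^2)=o(d^2/N).$$
By the Poincaré inequality on the cube, $\xi+\frac{6d}N\sum_i(X_i-\frac12)^2$ has variance $o(d^2/N)$. Since $\operatorname{var}(X_1-\frac12)^2=1/180$, the central limit theorem gives
$$\frac{\sqrt N}d\,(\xi-\mathbb E\xi)\ \Longrightarrow\ \mathcal N(0,1/5). \tag{5.1}$$

We have $\xi\le Ck\log N$ everywhere. On the regular set, $\xi\ge-Ck\log N$ and $|\nabla\xi|^2\le Ck^2/N$. For $0\le\theta\le2$, the non-regular set therefore has probability at most $N^{Ck}e^{-cN}$ under the law with density proportional to $e^{\theta\xi}$. The dimension-free logarithmic Sobolev inequality on the cube and (3.1) give
$$\operatorname{Ent}(e^{\theta\xi})\le C\theta^2(k^2/N)\,\mathbb Ee^{\theta\xi}.$$
Herbst's argument [Le] turns this into
$$0\le\log\mathbb Ee^{\theta(\xi-\mathbb E\xi)}\le C\theta^2k^2/N,\qquad0\le\theta\le2. \tag{5.2}$$

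Next we compute $\mathbb E\Lambda$. Let $p_m$ be the density of the sum of $m$ centered uniform weights and an independent $\mathcal N(0,N^{-2})$ variable. Projecting $k$ independent copies onto $H$ shows that
$$\mathbb E\Lambda=|\Sigma_N|\sqrt k\int p_m(u)^k\,du .$$
The Fourier transform of $p_m$ is $(2\sin(t/2)/t)^me^{-t^2/2N^2}$. Laplace's method gives
$$p_m(0)=\Big(\frac6{\pi m}\Big)^{1/2}\Big(1-\frac3{20m}+O(m^{-2})\Big).$$
It also shows that $p_m(w\sqrt{m/12})/p_m(0)$ converges to $e^{-w^2/2}$, uniformly together with two derivatives. This function is even and log-concave. Its logarithm is thus $-(1+o(1))w^2/2$ on compact sets, and concavity controls the tails. Consequently $\sqrt k\int(p_m/p_m(0))^k\,du\sim(\pi m/6)^{1/2}$, uniformly in $k$. Therefore
$$\log\mathbb Ee^\xi=-\frac{3k^2}{20N}+O(k/m^2)+o(1). \tag{5.3}$$

By (5.2) and (5.3), $\mathbb E\xi=O(k^2/N)+o(1)$. Together with (5.1), this shows that $\xi/d\to0$ in probability, and it proves (i).

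If $k^2/N\to\kappa\in(0,\infty)$, then (5.2) makes $e^{\xi-\mathbb E\xi}$ uniformly integrable. Hence $\log\mathbb Ee^\xi-\mathbb E\xi\to\kappa/10$ by (5.1). With (5.3) we get $\mathbb E\xi\to-\kappa/4$, so $\xi\Rightarrow G$.

Let $f:\mathbb R\to[0,1]$ be Lipschitz. The cutoff $\zeta f(\xi)$ is at most $\zeta$ and has gradient $O(N^5)$. It therefore satisfies (2.1) and (2.2), by the proof of Theorem 1.1(iii). By (2.3), the variable $\xi$ and the process $\sum\delta_{v_\sigma}$ are asymptotically independent. Since $\bar\Lambda\|Y_\sigma X\|_B^d=e^{-\xi}v_\sigma$, this proves (ii).

In (iii) the count equals $Z(\Lambda a_N^d)$. By (5.1), $|\log(\Lambda a_N^d)|\to\infty$ in probability. By Theorem 1.1(iii), when $M$ is large we have $Z(e^{-M})=0$ and $Z(e^M)>J$ with probability close to one. This proves (iii). ◇

*Proof of Corollary 1.3.* The window $\{\max y_\beta-\min y_\beta\le1\}$ is the orthogonal projection of $[0,1]^k$ onto $H$, and its volume is $\sqrt k$. So the first claim follows from Theorem 1.1(iii). If $k\to\infty$, this claim and Theorem 1.2 give $R_N\bar\Lambda^{1/d}\to1$ in probability. By Stirling's formula, $\bar\Lambda^{1/d}\sim e\sqrt3\,k^{N/d}/(\pi N)$. ◇

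## 6. The unrestricted problem.

*Proof of Theorem 1.4.* Now $k$ is fixed, $m=N/k$ need not be an integer, and $W(\sigma)=\tilde\Lambda^{1/d}Y_\sigma X$. Note that $\tilde\Lambda^{1/d}=e^{m\psi(k)}N^{O(1)}$. Let $B$ be a centered ball in $H$ of volume $L$.

For a tuple $(\sigma^1,\dots,\sigma^l)$, let $R$ be the rank of the integer linear forms $K_{A_\beta}-K_{A_{\beta+1}}$ of all its members. Any $R$ independent forms among them have a joint density bounded by one. To see this, choose a non-zero integer minor of order $R$ and condition on the other weights. Hence
$$\mathbb P\big(W(\sigma^j)\in B\text{ for all }j\big)\le C\tilde\Lambda^{-R/d}. \tag{6.1}$$

Call a tuple *typical* if every intersection of $l$ blocks, one from each member, has size within $N^{2/3}$ of $Nk^{-l}$. At most $k^{Nl}e^{-cN^{1/3}}$ tuples are not typical. By (6.1), those among them that have full rank $ld$ contribute $o(1)$ to the expected number of tuples in $B^l$. A single partition has rank $d$, so from now on we keep only typical partitions.

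Consider the multigraph of Section 3 for two such partitions. For large $N$, each component contains equally many blocks of $\sigma$ and of $\tau$. The rank is therefore $d+r$, in the notation used there. By (3.8), each $\sigma$ has at most $e^{mr\psi(j_*)+O(N^{2/3})}$ partners with a given pattern. By (6.1), a pattern with $1\le r<d$ contributes at most
$$\exp\big(-mr(\psi(k)-\psi(j_*))+O(N^{2/3})\big)\to0 .$$
Hence the expected number of non-typical pairs $\sigma\ne\tau$ in $B$ tends to zero.

For a typical tuple, $(m^{-1/2}Y_{\sigma^j}X)_j$ is a linear image of the $k^l$ independent sums over the intersections. By the local limit theorem, its density is uniformly within $o(1)$ of the Gaussian density with covariance $I/12$ and mean $(\frac12m^{-1/2}Y_{\sigma^j}\mathbf 1)_j$, where $\mathbf 1=(1,\dots,1)$.

For a uniformly random labeled partition, $m^{-1/2}Y_\sigma\mathbf 1$ converges to a standard Gaussian vector in $H$. Since $\frac1{12}+\frac14=\frac13$, the density at the origin, averaged over tuples, tends to $(3/2\pi)^{ld/2}$. By the choice of $\tilde\Lambda$, the sum over typical tuples of the densities of $(W(\sigma^j))_j$ thus tends to one, uniformly on $B^l$.

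We apply Theorem 2.1 with the ball of volume one in the definition of $v_\sigma$, and with
$$F_\sigma=d^{-1}Y_\sigma^T(Y_\sigma Y_\sigma^T)^{-1}Y_\sigma x,$$
the inverse being taken on $H$. Let $\zeta$ be an $N^2$-Lipschitz cutoff that vanishes near the boundary of the cube and equals one at distance at least $2N^{-2}$ from it. The cases $l=1,2$ above give (2.1).

Formula (3.11) holds without its first term, and with $Y_\tau Y_\sigma^T(Y_\sigma Y_\sigma^T)^{-1}$ in place of $Q_{\tau\sigma}$. This operator is bounded for all pairs, and it is $o(1)$ for typical pairs. Also $F_\sigma$ is exponentially small when $v_\sigma\le L$. So (2.2) holds, and the number of points in $B$ is asymptotically Poisson with mean $L$.

Finally, let $\mathcal E$ be the event that all pairs in $B$ are typical. A tuple whose pairs are typical has full rank. Hence the factorial moment measures on $\mathcal E$ are bounded by $(1+o(1))\operatorname{vol}$ plus a measure of mass $o(1)$. The argument for Theorem 1.1(i) now gives convergence in total variation on $B$. Since $L$ is arbitrary, the theorem follows. ◇

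## References.

[BCMN] C. Borgs, J. Chayes, S. Mertens, and C. Nair, Proof of the local REM conjecture for number partitioning I, II, *Random Structures Algorithms* **34**, 217–240 and 241–284 (2009).

[BCP] C. Borgs, J. Chayes, and B. Pittel, Phase transition and finite-size scaling for the integer partitioning problem, *Random Structures Algorithms* **19**, 247–288 (2001).

[BFM] H. Bauke, S. Franz, and S. Mertens, Number partitioning as random energy model, *J. Stat. Mech.*, P04003 (2004).

[BK1] A. Bovier and I. Kurkova, Poisson convergence in the restricted $k$-partitioning problem, *Random Structures Algorithms* **30**, 505–531 (2007); arXiv:cond-mat/0409532.

[BK2] A. Bovier and I. Kurkova, Local energy statistics in disordered systems: a proof of the local REM conjecture, *Commun. Math. Phys.* **263**, 513–533 (2006).

[BL] Y. Bilu and N. Linial, Lifts, discrepancy and nearly optimal spectral gap, *Combinatorica* **26**, 495–519 (2006); arXiv:math/0312022.

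[CF] F. Concetti and S. Franchini, REM universality for linear random energy, arXiv:2604.06122 (2026).

[GG] S. Ghirlanda and F. Guerra, General properties of overlap probability distributions in disordered spin systems. Towards Parisi ultrametricity, *J. Phys. A* **31**, 9149–9155 (1998).

[Ho] W. Hoeffding, Probability inequalities for sums of bounded random variables, *J. Amer. Statist. Assoc.* **58**, 13–30 (1963).

[JKV] A. Johansson, J. Kahn, and V. Vu, Factors in random graphs, *Random Structures Algorithms* **33**, 1–28 (2008).

[KKLO] N. Karmarkar, R. Karp, G. Lueker, and A. Odlyzko, Probabilistic analysis of optimum partitioning, *J. Appl. Probab.* **23**, 626–645 (1986).

[KLS] R. Kannan, L. Lovász, and M. Simonovits, Isoperimetric problems for convex bodies and a localization lemma, *Discrete Comput. Geom.* **13**, 541–559 (1995).

[Le] M. Ledoux, *The Concentration of Measure Phenomenon*, AMS, Providence, 2001.

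[Li] T. Liggett, Random invariant measures for Markov chains, and independent particle systems, *Z. Wahrsch. Verw. Gebiete* **45**, 297–313 (1978).

[Me] J. Mecke, Stationäre zufällige Maße auf lokalkompakten Abelschen Gruppen, *Z. Wahrsch. Verw. Gebiete* **9**, 36–58 (1967).

[Mer] S. Mertens, Random costs in combinatorial optimization, *Phys. Rev. Lett.* **84**, 1347–1350 (2000).

[Pi] B. Pittel, Perfect partitions of a random set of integers, arXiv:2210.00656 (2022).
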